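# Rescattering effects in $3\pi$ final states with arbitrarily many subtraction constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isobar model describes a three-pion decay by two-body rescattering, multiplied by a production polynomial. The number of events needed to detect crossed-channel rescattering has so far been computed with this polynomial reduced to a constant. We admit any degree $n$ with free complex coefficients, and Khuri–Treiman amplitudes with any number of subtractions. For $J^{PC}=2^{++}$, $1^{-+}$, $1^{--}$, and $0^{--}$, we prove that the required number of events grows at least like $n^{11}$, $n^{15}$, $n^{15}$, and $n^{23}$. The exponent is $11+4r$, where $r$ counts the polynomial ambiguities of the reconstruction theorem. If five explicit threshold quantities are nonzero, the number is finite for every $n$, the exponents are exact, and we obtain the prefactors in closed form. The exact law holds for unrestricted fits in the isovector channels. In the isoscalar channels, it holds for fits in a fixed neighborhood of the true amplitude or its complex conjugate.

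## 1 Introduction

Resonance lineshapes are often measured in decays with more than two hadrons in the final state. Watson's theorem [1] ties the phase of an isolated pair to elastic scattering, but a third particle spoils this relation. The Khuri–Treiman (KT) equations [2] account for the resulting crossed-channel rescattering. The production vertex distorts the lineshape too, and is usually parameterized by a fitted polynomial. Evidence for rescattering has to survive such a fit.

Stamen, Isken, Kubis, Mikhasenko, and Niehus [3] computed the number of events that separates a KT amplitude from an isobar model built on the Omnès function [4], for four three-pion systems. Both amplitudes contain only a normalization constant, which these authors identify as a limitation. Descriptions of $\phi$, $\omega$, and $J/\psi\to3\pi$ do employ a second subtraction [5–7]. Winney et al. [8] recently combined the KT equations with specific production mechanisms for $\pi_1\to3\pi$; they assume rescattering rather than test for it. To our knowledge, the following question is open: how many events are needed once the isobar model has a free polynomial of degree $n$?

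Our answer builds on two known facts. Unitarity forces a threshold singularity on the production factor of the isobar model [9,10]. Moreover, the decomposition into isobars is ambiguous [3], which gives rise to the zero modes of freed-isobar analyses [11,12]. We show that the singularity limits the best fit to power-like convergence, and that each complex zero mode costs four further powers of $n$ in statistics.

The article is organized as follows. Section 2 introduces the amplitudes and their threshold behavior, and Sec. 3 the statistical criterion. We state the results in Sec. 4 and conclude in Sec. 5. The proofs are given in the appendices.

## 2 Khuri–Treiman equations

### 2.1 Reconstruction theorems

We set $M_\pi=1$ and fix the decay mass $M>3$. The Mandelstam variables $(s_1,s_2,s_3)=(s,t,u)$ add up to $3s_0=M^2+3$. The Dalitz plot $D$ is given by $s\in I=[4,(M-1)^2]$ and
$$t-u=\kappa(s)z,\qquad |z|\le1,\qquad \kappa^2=(1-4/s)\,\lambda(s,M^2,1),$$
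where $\lambda$ is the Källén function. We abbreviate
$$x=s-4,\quad L=(M-1)^2-4,\quad t_*=\frac{M^2-1}{2},\quad \kappa_0^2=\frac{(M^2-1)(M^2-9)}4 .$$
At threshold, $t=u=t_*$ and $\kappa^2\simeq\kappa_0^2x$.

Each decay depends on one $P$-wave single-variable amplitude (SVA) $G$. After relabeling the pions and dropping constant factors, the reconstruction theorems of Ref. [3] read
$$\overline{|\mathcal M|^2}=\mathcal W\,|A[G]|^2,\qquad A[G]=\sum_{i=1}^m c_i\,G(s_i),\tag{1}$$
with the entries of Table 1. There $\mathcal K=s\kappa^2(1-z^2)/16$ is the Kibble factor, and $\mathbf p_i$ are the pion momenta in the decay frame. The polynomials with $A[Q]=0$ form a complex vector space $\mathcal Q$ of dimension $r$.

**Table 1.** The four decays.

| $J^{PC}$ | $\mathcal W$ | $m$ | $(c_1,\dots,c_m)$ | basis of $\mathcal Q$ | $r$ |
|---|---|---|---|---|---|
| $1^{--}$ | $\mathcal K$ | 3 | $(1,1,1)$ | $s-s_0$ | 1 |
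| $1^{-+}$ | $\mathcal K$ | 2 | $(1,-1)$ | $1$ | 1 |
| $2^{++}$ | $\mathcal K$ | 2 | $(\mathbf p_1,-\mathbf p_2)$ | none | 0 |
| $0^{--}$ | $1$ | 3 | $(t-u,\,u-s,\,s-t)$ | $1,\ s,\ (s-s_0)^3$ | 3 |

Since $s_0\ne4$, the first $r$ Taylor coefficients of $Q\in\mathcal Q$ at threshold can be prescribed freely, and they determine $Q$. The products $g_{ij}=c_i\cdot c_j$ are polynomials. For $2^{++}$,
$$g_{11}=\frac{\lambda(s,M^2,1)}{4M^2},\qquad g_{12}=t_*-\frac{(s+2t_*)(t+2t_*)}{4M^2}.\tag{2}$$

### 2.2 Unitarity and Omnès solutions

Let $X$ be the true SVA and $T(s,z)=c_1\cdot A[X]/g_{11}$. The partial wave $\chi$ is the average of $T$ over $z$ with weight $\mathcal Wg_{11}$. Writing $\chi=X+\widehat X$ reproduces the inhomogeneities of Ref. [3]. They are continued beyond $s=t_*$ by the prescription $M^2\to M^2+i0$ [13].

We take $X$ to be any solution, with $A[X]\neq0$, of
$$X(s)=\Omega(s)\left[P_{\rm KT}(s)+\frac{s^{n_0}}\pi\int_4^\infty\frac{ds'}{s'^{\,n_0}}\frac{\sin\delta(s')\,\widehat X(s')}{|\Omega(s')|(s'-s)}\right].\tag{3}$$
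The number $n_0$ of subtractions and the polynomial $P_{\rm KT}$ are arbitrary but fixed. The Omnès function $\Omega=|\Omega|e^{i\delta}$ is normalized to $\Omega(4)=1$.

We assume that the phase shift is real-analytic on $(4,M^2-5)$ and that $\delta/x^{3/2}$ is analytic at $x=0$, with
$$\delta=a\,x^{3/2}[1+O(x)],\qquad a=a_1^1/8\neq0 .$$
Here $a_1^1$ is the $P$-wave scattering volume. The competing isobar model is $G=\Omega P$, where $P$ is any complex polynomial of degree at most $n$.

### 2.3 Threshold behavior of the SVAs

We call a function *regular* if it is real-analytic on $(4,M^2-5)$ and analytic in $k=\sqrt x$ at $k=0$. Appendix A shows that $X(s+i0)$ is regular, and that near threshold
$$X=\psi\,e^{i\delta}-\widehat X,\tag{4}$$
with $\psi$, $\widehat X$, and $|\Omega|$ analytic in $x$. Put $\Omega_\pm=|\Omega|e^{\pm i\delta}$. For $Q\in\mathcal Q$, the part of $(X+Q)/\Omega_\pm$ that is odd in $k$ is then
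$$\pm\frac{i\sin\delta}{|\Omega|}\,(U_\pm-Q),\qquad U_+=\widehat X,\qquad U_-=\widehat X-2\psi\cos\delta.\tag{5}$$
This is the term that a polynomial cannot reproduce. The lower sign matters because a Dalitz plot does not distinguish $X$ from $X^*$.

We normalize $X$ by
$$\|A[X]\|^2\equiv\int_D\mathcal W|A[X]|^2\,ds\,dt=1,\qquad \chi_0\equiv\chi(4)\ge0 .$$
Expanding $X(t)$ and $X(u)$ around $t_*$ gives
$$T=\chi(s)+x^\sigma\tau\,y(z)+O(x^{\sigma+1/2}),\qquad \int\mathcal Wg_{11}\,dt=w_0x^{3/2}[1+O(x)].\tag{6}$$
The real function $y$ has mean zero and unit variance. It is proportional to $z^2-1/5$ for $1^{--}$, to $z^2-3/5$ for $0^{--}$, and to $z$ otherwise. For $\chi_0>0$ we define
$$\theta=\frac{\operatorname{Im}\tau}{\chi_0},\qquad \varphi=\frac{\operatorname{Im}\psi'(4)}{\chi_0},\qquad \operatorname{Im}U_\pm-Q_\pm=b_\pm x^r+O(x^{r+1}).\tag{7}$$
The last relation fixes both the real polynomials $Q_\pm\in\mathcal Q$ and the numbers $b_\pm$. The quantity $\theta$ measures how the phase of the amplitude varies with the angle, and $\varphi$ how the partial wave departs from the Watson phase. Table 2 gives the explicit expressions.

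**Table 2.** Threshold parameters. $X$ and its derivatives are taken at $t_*$; $U_\pm$ and its derivatives at $s=4$.

| $J^{PC}$ | $\sigma$ | $w_0$ | $\tau$ | $b_\pm$ |
|---|---|---|---|---|
| $1^{--}$ | $1$ | $\kappa_0^3/6$ | $\kappa_0^2X''/\sqrt{350}$ | $\operatorname{Im}[U_\pm'+U_\pm/(s_0-4)]$ |
| $1^{-+}$ | $1/2$ | $\kappa_0^3/6$ | $-\kappa_0X'/\sqrt{20}$ | $\operatorname{Im}U_\pm'$ |
| $2^{++}$ | $1/2$ | $\kappa_0^5/(6M^2)$ | $[2\kappa_0^2X'-(M^2+3)X]/(8\sqrt5\,\kappa_0)$ | $\frac12\operatorname{Im}X$ |
| $0^{--}$ | $1$ | $\kappa_0^3/3$ | $\kappa_0^2[(t_*-4)X'''-3X'']/\sqrt{8400}$ | $\frac16\operatorname{Im}[U_\pm'''+U_\pm''/(s_0-4)]$ |

## 3 Log-likelihood estimator

For $\|A[G]\|=1$, the probability density is $f_G=\mathcal W|A[G]|^2$. Its Hellinger distance from the true density is
$$h(G)=\left[\int_D\big(\sqrt{f_G}-\sqrt{f_X}\big)^2ds\,dt\right]^{1/2}=\big\||A[G]|-|A[X]|\big\|.$$
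Reference [3] requires that the likelihood ratio favor the wrong model with probability $q=2.87\cdot10^{-7}$. In Gaussian approximation this gives $N=25\,\nu_{\rm KL}/d_{\rm KL}^2$, in terms of the Kullback–Leibler divergence and variance. For $f_G/f_X\to1$, expanding the logarithm yields $d_{\rm KL}\simeq2h^2$ and $\nu_{\rm KL}\simeq4h^2$, hence $N\simeq25/h^2$. We apply this criterion to the isobar model that is hardest to reject:
$$N_n=\frac{25}{h_n^2},\qquad h_n=\min_{\deg P\le n}h(\Omega P).\tag{8}$$
The problem treated in Ref. [3] is $n=0$, $n_0=1$.

The meaning of Eq. (8) does not rest on the Gaussian approximation. The overlap of the square roots of the two $N$-event densities is $(1-h^2/2)^N$. It bounds both error probabilities of the likelihood-ratio test from above, so $30.2/h^2$ events suffice. Conversely, by the Cauchy–Schwarz inequality, any test with both errors below $q$ requires an overlap of at most $2\sqrt q$. For small $h$, at least $13.6/h^2$ events are therefore necessary.

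One may also wish to exclude all polynomials simultaneously. The normalized isobar amplitudes form a sphere in a real space of dimension at most $2n+2$. They are thus covered by at most $(6/h_n)^{2n+2}$ Hellinger balls of radius $h_n/2$ centered on the model. A convex set of densities at distance at least $h_n/2$ from $f_X$ can be tested with both errors below $\exp(-Nh_n^2/8)$ [14]. Combining these tests shows that
$$N=8h_n^{-2}\big[(2n+2)\ln(6/h_n)+\ln(1/q)\big]\tag{9}$$
events suffice.

Finally, we define fits near the true solution. Fix a closed interval $I_0$ in the interior of $I$ whose own interior contains $[M+1,t_*]$, and let $\|\cdot\|_0$ be the $L^2(I_0)$ norm. We write $N_n^{(\epsilon)}$ for Eq. (8) with the infimum restricted to normalized $G=\Omega P$ within $\|\cdot\|_0$-distance $\epsilon$ of
$$\{e^{i\omega}X+Q,\ \ e^{i\omega}X^*+Q\ :\ \omega\in\mathbb R,\ Q\in\mathcal Q\}.\tag{10}$$
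Clearly $N_n\ge N_n^{(\epsilon)}$.

## 4 Results

Under the assumptions of Sec. 2.2 alone, all four decays obey
$$N_n\ge {\rm const}\times n^{11+4r},\tag{11}$$
with a positive constant independent of $n$. If in addition
$$\chi_0,\ \theta,\ \varphi,\ b_+,\ b_-\ \text{ are all nonzero},\tag{12}$$
the following statements hold.

1. For all four decays, $N_n$ is finite for every $n$.

2. For $1^{-+}$ and $2^{++}$,
$$\boxed{\ \lim_{n\to\infty}\frac{N_n}{n^{11+4r}}=\frac{25\,\Xi}{m\,w_0\,B_r\,L^{2r+11/2}\,a^2\,\min(b_+^2,b_-^2)}\ }\tag{13}$$
with the constants of Table 3.

3. For all four decays, Eq. (13) holds for $N_n^{(\epsilon)}$, for every sufficiently small fixed $\epsilon>0$.

The first statement is proved in Appendix B.2. Equation (11) and the other two statements are proved in Appendix D.

**Table 3.** Exponents and constants in Eq. (13).

| $J^{PC}$ | $11+4r$ | $B_r$ | $\Xi$ |
|---|---|---|---|
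| $1^{--}$ | 15 | $1080/(169\pi)$ | $1+[\varphi/(13\,\theta)]^2$ |
| $1^{-+}$ | 15 | $1080/(169\pi)$ | $1$ |
| $2^{++}$ | 11 | $81/(22\pi)$ | $1$ |
| $0^{--}$ | 23 | $2\,(48600/323)^2/(23\pi)$ | $1+[27\varphi/(119\,\theta)]^2$ |

For the tensor decay, for example,
$$N_n\simeq\frac{2200\pi}{27}\,\frac{M^2\,n^{11}}{\kappa_0^5\,L^{11/2}\,a^2\,[\operatorname{Im}X(t_*)]^2},$$
with the phase of $X$ fixed by $X(4)+X(t_*)/2>0$. Apart from its normalization, the KT solution enters through its values at only two points. By Eq. (9), simultaneous exclusion of all polynomials in the isovector channels costs at most a further factor $O(n\ln n)$.

The exponents have a simple interpretation. A polynomial of degree $n$ resolves distances $x\sim L/n^2$ from threshold. A mismatch $x^{3/2}$ in this region, weighted with the $P$-wave phase space $x^{3/2}dx$, gives $h^2\sim n^{-11}$. Each complex parameter in $Q$ removes one further power of $x$ from Eq. (5), which gains a factor $n^{-4}$. The ambiguities are invisible in the Dalitz plot, yet they help the fit, because $Q/\Omega$ is singular at threshold.

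Two consequences follow. By Eq. (11), no finite sample establishes crossed-channel rescattering unless the production polynomial is restricted. On the other hand, $X/\Omega$ is analytic in $k$ on $[0,\sqrt L]$, so Bernstein's theorem [15] shows that polynomials in the pion *momentum* approximate it geometrically fast. The threshold is thus the only source of power-like misfit.

We have not evaluated condition (12) on numerical KT solutions. As an illustration only, take $1^{--}$ with one subtraction, formally to first order in $\delta$. Then $X\propto1+3i\delta$ up to real corrections, and
$$\theta=\frac{\kappa_0^2\delta''}{\sqrt{350}},\qquad\varphi=\frac{\kappa_0^2\delta''}{20}-\delta',\qquad b_\pm=\chi_0\left[\frac{2\delta}{M^2-9}\pm\varphi\right],$$
with $\delta$ and its derivatives taken at $t_*$. None of these expressions vanishes identically.

## 5 Conclusion

We have extended the question of how many events reveal crossed-channel rescattering from one-parameter amplitudes to arbitrary subtraction and production polynomials. Under condition (12), no polynomial absorbs rescattering completely. The required statistics grows with the power $11+4r$ of its degree, and the coefficient is fixed by threshold quantities.

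Several limitations remain. The law is asymptotic, and we have not determined the degree at which it becomes accurate. For $1^{--}$ and $0^{--}$, we have not excluded better fits far from the true amplitude; Eq. (13) is then a lower bound on the unrestricted $N_n$. Inelastic thresholds and $S$-waves introduce different singularities and require a separate analysis.

## Appendix A: Regularity of the KT solutions

We deform the dispersive path into the lower half-plane, following Refs. [16,17]. The boundary value from above of the integral in Eq. (3) is analytic wherever the integrand continues into a lower half-neighborhood. This includes the pseudothreshold, whose branch point lies above the path.

The factor $\sin\delta/|\Omega|$ is analytic by assumption. Up to kinematic factors, $\widehat X$ consists of primitives of $t^jX(t)$, evaluated at $t_\pm=(3s_0-s\pm\kappa)/2$. Give $s$ a small negative imaginary part. The end points then behave as follows.

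- For $M+1<s<t_*$, both lie on the upper rim and decrease with $s$, so both move upward.
- At $s=t_*$, one has $t_--4\propto(s-t_*)^2$, and $t_-$ passes around the threshold on the first sheet.
- For $t_*<s\le(M-1)^2$, $t_+$ moves upward, while $t_-$ moves downward from the lower rim.
- For $(M-1)^2<s<M^2-5$, both are off the real axis.

They stay on the first sheet throughout, so $X(s+i0)$ is analytic on $(M+1,M^2-5)$. For $4<s\le M+1$, the point $t_-$ moves upward, while $t_+\in(t_*,(M-1)^2]$ lies in the range just treated. This proves analyticity on $(4,M^2-5)$.

Near $s=4$, the angular integral involves $X$ only near $t_*$ and is even in $\kappa$. Hence $\widehat X$ is analytic in $x$. Unitarity gives $\chi(s-i0)=e^{-2i\delta}\chi(s+i0)$, and $\delta$ is odd in $k$. The bounded function $\psi=\chi e^{-i\delta}$ therefore has no discontinuity and is analytic at $x=0$. The same argument applies to $\Omega e^{-i\delta}$. This proves Eq. (4).

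## Appendix B: Recovering the SVA from the Dalitz plot

We assume Eq. (12) and regard $\mathbb C$ as a real plane with scalar product $(v,w)=\operatorname{Re}(vw^*)$. The subscript "o" denotes the part odd in $k$, and $\bar t(s)=(3s_0-s)/2$. As in cusp analyses [18], phase information is read off from the odd parts. Here and below, $\lesssim$ hides constants independent of $n$ and of the fitted SVA.

### B.1 Two auxiliary facts

By Eq. (4), $X_{\rm o}=i\psi\sin\delta$. Since $\varphi\ne0$, the vectors $X_{\rm o}(s)$ and $X_{\rm o}(t)$ are independent for distinct $s,t$ slightly above threshold. Identities between regular functions extend from any open subset of $D$ to the triangle $s,t,u>4$. There we may take odd parts in $s$ and $t$ successively.

Let $a_i=c_i\cdot A[X]$. At fixed $s\in[4,M^2-5)$, and for constants $\xi\in\mathbb C$ and $\mu\in\mathbb R$,
$$(\xi,a_1)=\mu\,g_{11}\ \text{ on a $t$-interval}\quad\Longrightarrow\quad\xi=0.\tag{B.1}$$
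Indeed, continuing to $t=4$ and taking the odd part gives $g_{12}\,(\xi,X_{\rm o}(t))=0$.

Next, for regular $E$,
$$(X_{\rm o}(s),\,c_1\cdot A[E])=0\ \text{ for $s$ near 4}\quad\Longrightarrow\quad E\in\mathcal Q.\tag{B.2}$$
For scalar $c_i$, permutation symmetry makes $A[E]$ orthogonal to both $X_{\rm o}(s)$ and $X_{\rm o}(t)$ near $s=t=4$. Thus $A[E]=0$. For $1^{-+}$, $E$ is then constant. Let $D_i$ be the derivative along lines of constant $s_i$. For $1^{--}$, applying $D_2D_3$ gives $E''=0$, whence $E\propto s-s_0$. For $0^{--}$, applying $D_1D_2D_3$ gives $\sum_iE''(s_i)=0$, whence $E''\propto s-s_0$.

For $2^{++}$, the hypothesis has the form $(X_{\rm o}(s),E(t))=\mu(s)/g_{12}(s,t)$. As $s$ varies, the left side spans at most two functions of $t$. By Eq. (2), the functions $1/g_{12}(s,\cdot)$ have distinct poles and are independent. Hence $\mu=0$ and $E=0$.

### B.2 Exact solutions

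Let $G$ be regular with $|A[G]|=|A[X]|$. The part of the squared identity that is odd in both $s$ and $t$ gives
$$(G_{\rm o}(s),G_{\rm o}(t))=(X_{\rm o}(s),X_{\rm o}(t)).$$
So $G_{\rm o}$ and $X_{\rm o}$ differ by a constant orthogonal map of the plane. After a phase rotation of $G$, and possibly conjugation, $E=G-X$ is even. The part odd in $s$ is now the hypothesis of Eq. (B.2), so $E\in\mathcal Q$.

For $G=\Omega P$, this forces Eq. (5) to vanish for one sign, which contradicts $b_\pm\ne0$. The minimum in Eq. (8) is taken over a compact sphere, so $h_n>0$. This proves statement 1.

### B.3 Infinitesimal solutions

Let $E\in L^2(I_0)$ satisfy
$$\sum_i(a_i,E(s_i))=0\tag{B.3}$$
on the convex part of $D$ where $s,t,u\in I_0$. We claim that $E\in i\mathbb RX+\mathcal Q$.

For $m=3$, we first eliminate $E(u)$ and $E(t)$ by Abel's method of differentiation. From a finite family of real analytic functions, choose a maximal subfamily whose Wronskian along $D_i$ is not identically zero. The Wronskian of this subfamily with one further argument is a differential operator. It annihilates each member of the family times any distribution in $s_i$.

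Apply this operator with $i=3$ and the components of $a_3$. Then apply it with $i=2$ and the resulting coefficients of $E(t)$ and its derivatives. What remains is a linear differential relation for $E(s)$, whose leading coefficient is $a_1$ times the two Wronskians. By Eq. (B.1), two values of $t$ turn it into a nonsingular analytic system of ordinary differential equations, except at a discrete set of $s$. Hence $E$ is analytic outside that set.

Now let $m=2$ or $3$, and fix $s$. By Eq. (B.1), there are two generic values of $t$ near $\bar t(s)$ at which the vectors $a_1$ are independent. Solving Eq. (B.3) at these values expresses $E$ near $s$ through $E$ near $\bar t(s)$. This makes $E$ analytic in the whole interior of $I_0$. The same formula continues $E$ down to threshold, analytically in $k$, because $\bar t(I)=[M+1,t_*]$. It then continues $E$ up to $M^2-5$. So $E$ is regular.

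The doubly odd part of Eq. (B.3) is
$$(X_{\rm o}(s),E_{\rm o}(t))+(E_{\rm o}(s),X_{\rm o}(t))=0.$$
Thus $E_{\rm o}$ is an antisymmetric matrix times $X_{\rm o}$, that is, $E_{\rm o}=i\omega X_{\rm o}$ with real $\omega$. The function $E-i\omega X$ is even and also solves Eq. (B.3). Taking the part odd in $s$ and using Eq. (B.2) proves the claim.

### B.4 Stability

Let $G$ be within a small distance $\epsilon$ of the set (10). Conjugate it if necessary, and choose $\omega$ and $Q$ to minimize the norm $\|E\|_0$ of $E=e^{i\omega}G-X-Q$. Then $E$ is orthogonal to $i\mathbb RX+\mathcal Q$. With $\Delta=|A[X+E]|-|A[X]|$,
$$\Delta\,(\Delta+2|A[X]|)=2\sum_i(a_i,E(s_i))+\sum_{i,j}g_{ij}\,(E(s_i),E(s_j)).\tag{B.4}$$

Let $I'\supseteq I_0$ be a closed interval in the interior of $I$. For $s\in I'$, take a narrow band around $t=\bar t(s)$, inside $D$ and with $t,u\in I_0$. By Eq. (B.1), the Gram matrix of $g_{11}$, $\operatorname{Re}a_1$, and $\operatorname{Im}a_1$ across this band is invertible. There is therefore a bounded kernel $K(s,t)$ on the band with
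$$\int Kg_{11}\,dt=0,\qquad 2\int K\,(a_1,\xi)\,dt=\xi\quad\text{for all }\xi\in\mathbb C.$$
Put $d(s)^2=\int\mathcal W\Delta^2dt$. Integrating Eq. (B.4) against $K$ gives
$$|E(s)+(\mathsf KE)(s)|\lesssim d(s)+\|E\|_0\,|E(s)|+\|E\|_0^2,\tag{B.5}$$
where $\mathsf K$ is an integral operator over $I_0$ with bounded kernel. The term $d^2$ has been dropped. For $d\le1$ it is bounded by $d$. For $d>1$, the triangle inequality gives $|E(s)|\lesssim d(s)$, so Eq. (B.5) holds directly.

We claim that $\|E\|_0\lesssim\|\Delta\|$ for small $\epsilon$. Otherwise there is a sequence with $\|E\|_0\to0$ and $\|\Delta\|/\|E\|_0\to0$. Since $\mathsf K$ is compact, Eq. (B.5) makes a subsequence of $E/\|E\|_0$ converge in norm. By Eq. (B.4), its limit solves Eq. (B.3). It is a unit vector orthogonal to all solutions found in B.3, a contradiction.

Inserting this bound into Eq. (B.5), we obtain for every sequence with $\|\Delta\|\to0$, and every $I'$,
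$$\|E\|_{L^2(I')}=O(\|\Delta\|).\tag{B.6}$$

### B.5 Absence of distant fits for $m=2$

We show that any sequence with $h(G_n)\to0$ approaches the set (10).

The $G_n$ are locally bounded in $L^2$. For $2^{++}$, this holds because $\mathbf p_1$ and $\mathbf p_2$ are independent inside $D$. For $1^{-+}$, it holds near $s_0$ after subtracting the local mean. It then propagates from $\bar t(s)$ to $s$, which covers the interior of $I$, since $\bar t$ contracts $I$ to $s_0$.

Let $G$ be a weak limit and $H=(G(s),G(t))-(X(s),X(t))$. Products of functions of different variables pass to the weak limit, and the diagonal terms of $|A|^2$ each depend on one variable. Hence $\partial_s\partial_t(g_{12}H)=0$, and by symmetry
$$g_{12}H=\mu(s)+\mu(t)\quad\text{on }D.$$

Consider a small square around $s=t=s_0$. For $1^{-+}$, we get $(G'(s),G'(t))=(X'(s),X'(t))$. So $G$ equals $X$ there, up to an orthogonal map and a constant.

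For $2^{++}$, the kernel $H$ has rank at most four. A linear relation among five of its columns shows that $\mu$ is rational, because the $1/g_{12}(\cdot,t)$ are independent. So $H$ is rational. No nonzero combination of $\operatorname{Re}X$ and $\operatorname{Im}X$ is rational, as its odd part is nonzero. The kernel $(G(s),G(t))$ thus has rank $2+\operatorname{rank}H$, which forces $H=0$.

After applying a symmetry, we have $G=X$ and $\mu=0$ near $s_0$ in both cases. If this holds near $\bar t(s)$, then $(G(s)-X(s),\,g_{12}X(t))=\mu(s)$, and Eq. (B.1) extends it to $s$. Hence $G=X$ everywhere.

Now $A[G_n]\to A[X]$ weakly with equal norms, and therefore strongly. The integrated cross term in $|A[G_n-X]|^2$ vanishes by weak convergence. The diagonal terms then give $\|G_n-X\|_0\to0$.

## Appendix C: Polynomial approximation at threshold

Fix $L'\le L$ and $\gamma\in\{3/2,5/2,7/2\}$, and let $\|F\|_\gamma^2=\int_0^{L'}x^\gamma|F|^2dx$. Let $p_l$ be the orthonormal Jacobi polynomials with $p_l(0)>0$, and $\mathsf T_n$ the projection onto $l>n$. The bound $|p_l|\lesssim(1+l)^{\gamma+1/2}$ [19] and Markov's inequality give, for polynomials of degree at most $l$,
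$$\|P\|_\infty+l^{-2}\|P'\|_\infty\lesssim l^{\gamma+1}\|P\|_\gamma.\tag{C.1}$$

Put $\nu_j=2j+\gamma+4$. By Rodrigues' formula, the $l$th coefficient of $x^{j+3/2}$ is
$$C_j\,\frac{\sqrt{2l+\gamma+1}\;\Gamma(l-j-\frac32)}{\Gamma(l+j+\gamma+\frac72)}\simeq\sqrt2\,C_j\,l^{-\nu_j-1/2},\qquad C_j=L'^{\,\nu_j/2}\,\frac{\Gamma(j+\gamma+\frac52)}{\Gamma(-j-\frac32)}.$$
The Gram matrix of $R_j=n^{\nu_j}\mathsf T_nx^{j+3/2}$ therefore tends to the positive definite Cauchy matrix $2C_iC_j/(\nu_i+\nu_j)$. As in the proof of Müntz's theorem [15], Cauchy's determinant gives
$$\min_{y_i}\Big\|R_j+\sum_{i<j}y_iR_i\Big\|_\gamma^2\to L'^{\,\nu_j}B(j,\gamma),\tag{C.2}$$
$$B(j,\gamma)=\frac1{\nu_j}\left[\frac{\Gamma(j+\gamma+\frac52)}{\Gamma(-j-\frac32)}\prod_{i=0}^{j-1}\frac{j-i}{i+j+\gamma+4}\right]^2 .$$
The minimizing $y_i$ stay bounded.

The $R_j$ concentrate at threshold. In the recurrence for $xp_l$, the diagonal coefficient tends to $L'/2$ and the two others to $-L'/4$. Ratios of consecutive coefficients of $R_j$ tend to one. Hence
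$$\int_0^{L'}x^{\gamma+1}R_j^2\,dx\to0.\tag{C.3}$$

Consider now
$$F=P+\sum_{j=0}^{12}v_jx^{j+3/2}+H,\qquad \deg P\le n,\quad H\in C^{13}.$$
For large $n$,
$$\sum_j\frac{|v_j|}{n^{\nu_j}}+\frac{\|F\|_\infty}{n^{\gamma+1}}+\frac{\|F'\|_\infty}{n^{\gamma+3}}\lesssim\|F\|_\gamma+n^{-13}\|H\|_{C^{13}}.\tag{C.4}$$
The first term is bounded using the positive Gram matrix and Jackson's estimate $\|\mathsf T_nH\|_\gamma\lesssim n^{-13}\|H\|_{C^{13}}$ [15]. For the others, apply Eq. (C.1) to the part $l\le n$ and to each block $2^in<l\le2^{i+1}n$. The sum over blocks converges because $\nu_j>\gamma+3$.

Finally, take a sequence with bounded $v_i$ and $H$. Suppose that $v_j\to v$ and $\|F\|_\gamma=O(n^{-\nu_j})$ for some $j$ with $\nu_j<13$. Then, for every $0<\eta\le L'$,
$$\liminf_{n\to\infty} n^{2\nu_j}\int_0^\eta x^\gamma|F|^2dx\ge|v|^2L'^{\,\nu_j}B(j,\gamma).\tag{C.5}$$
Indeed, by Eq. (C.4), $n^{\nu_j}\mathsf T_nF$ is a bounded combination of $R_0,\dots,R_j$ up to $o(1)$. By Eq. (C.3), the region $x>\eta$ contributes only $o(n^{-2\nu_j})$ to the scalar product of $F$ with $\mathsf T_nF$, which equals $\|\mathsf T_nF\|_\gamma^2$. The Cauchy–Schwarz inequality on $[0,\eta]$ and Eq. (C.2) give the claim.

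Shifting $n$ by one affects none of these estimates.

## Appendix D: Derivation of the power law

We set $\nu=2r+11/2$ and, from now on, $\gamma=3/2+2\sigma$. Write
$$E=\Omega_\pm P-X-Q,\qquad F=E/\Omega_\pm,\qquad\Delta=|A[X+E]|-|A[X]|.$$
Both signs describe isobar densities, since $|A[\Omega_-P]|=|A[\Omega P^*]|$.

To prove Eq. (11), take the upper sign, $L'=L$, and $Q$ with $\widehat X-Q=O(x^r)$. By Eq. (5), the first singular term of $F$ is $x^{r+3/2}$. Appendix C provides $P$ with $\|F\|_{3/2}=O(n^{-\nu})$, and
$$h_n\le2\|A[E]\|\lesssim\|F\|_{3/2}.$$
We assume Eq. (12) in the remainder.

### D.1 Misfit near threshold

Write the odd part of $F$ as $\mp ia\,x^{3/2}V(x)$, with $V=\sum_jV_jx^j$. By Eq. (5), $V$ equals $U_\pm-Q$ times a real function $1+O(x)$. Hence $V_0,\dots,V_{r-1}$ are affine coordinates on $\mathcal Q$. Moreover, $\operatorname{Im}V_r-b_\pm$ is a linear combination of their imaginary parts.

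The remainder $H$ of $F$ has norm $\lesssim1+\sum_{j<r}|V_j|$, and $\nu_j<13$ for $j<r$. These terms can be absorbed on the left of Eq. (C.4). For $F$, its right side thus becomes the weighted norm plus $n^{-13}$, uniformly in $Q$.

We introduce the real functions
$$\alpha=\operatorname{Re}F+\varphi x\operatorname{Im}F,\qquad\beta=\operatorname{Im}F,$$
whose odd parts are
$$\alpha_{\rm o}=\pm a\,x^{3/2}(\operatorname{Im}V-\varphi x\operatorname{Re}V),\qquad\beta_{\rm o}=\mp a\,x^{3/2}\operatorname{Re}V.\tag{D.1}$$

On a narrow strip $x<\eta$, the variables $t$ and $u$ lie in $I_0$. Replacing $\Delta$ there by
$$\Delta_0=|A[X]+c_1E(s)|-|A[X]|$$
changes its norm by $O(\sqrt\eta\,\|E\|_0)$. For $2^{++}$, the component of $A[X]$ orthogonal to $c_1$ is $O(\sqrt x)$. In all channels, therefore,
$$\Delta_0=\frac{|c_1|}{\chi_0}\Big[(E,T)+\tfrac12|E|^2\Big]\big[1+O(\sqrt x+|E|)\big].$$
Since $T-\chi$ has mean zero, Eq. (6) yields
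$$\int\mathcal W\Delta_0^2\,dt=w_0x^{3/2}\,\Sigma^2\,\big[1+O(\sqrt x+|E|)\big],\tag{D.2}$$
$$\chi_0^2\Sigma^2=\Big[(E,\chi)+\tfrac12|E|^2\Big]^2+x^{2\sigma}(E,\tau)^2 .$$
Here we used that $\chi_0$ and $\tau$ are independent vectors, as $\theta\ne0$. This implies
$$\Sigma\gtrsim x^\sigma|E|\qquad\text{for }x,|E|\le\eta_0,\tag{D.3}$$
with a small fixed $\eta_0$, and makes the remainder in Eq. (6) a relative error.

Next, $\chi=\psi e^{i\delta}$ and $\arg\psi=\varphi x+O(x^2)$ give
$$(E,\chi)=\chi_0\alpha+O(x|\alpha|+x^{3/2}|F|),\qquad(E,\tau)=\chi_0\theta\beta+O(|\alpha|+x|F|).$$
It follows that
$$\Sigma=S\,[1+O(\sqrt x)]+O(|E|^2),\qquad S^2=\alpha^2+\theta^2x^{2\sigma}\beta^2 .$$

Suppose that $\|F\|_\gamma=O(n^{-\nu})$, with $L'$ large enough to cover $I_0$. Equation (C.4) gives $\|F\|_\infty=O(n^{\gamma+1-\nu})\to0$. Splitting the integral at $x=n^{-2}$ gives $\|F\|_{3/2}=O(n^{2\sigma-\nu})$. Hence
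$$\|E^2\|_{3/2}=O(n^{5/2+4\sigma-2\nu})=O(n^{-\nu-1}),$$
because $\nu\ge7/2+4\sigma$ in all four channels. For such sequences and large $n$,
$$\|\Delta\|_{x<\eta}=[1+O(\sqrt\eta)]\left[w_0\int_0^\eta x^{3/2}S^2dx\right]^{1/2}+n^{-\nu}\big[O(\sqrt\eta)+o(1)\big].\tag{D.4}$$
The $m$ threshold strips are disjoint and contribute equally.

### D.2 Construction of the best fit

Take $L'=L$. For $\sigma=1$, fix a real number $\zeta$; for $\sigma=1/2$, put $\zeta=0$. By Eq. (D.1), the first $r$ singular coefficients of both $\alpha$ and $\beta$ can be prescribed through $Q$.

For $\sigma=1/2$, set those of $\beta$ to zero. For $\sigma=1$, set $\operatorname{Re}V_{r-1}=\zeta$, and choose the lower ones to attain Eq. (C.2) with parameters $(r-1,7/2)$. Choose those of $\alpha$ to attain Eq. (C.2) with parameters $(r,3/2)$ and leading coefficient $\pm a(b_\pm-\varphi\zeta)$. All these lower coefficients are $O(n^{-2})$, so the actual coefficient of $x^{r+3/2}$ in $\alpha$ tends to this value.

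Choose $\operatorname{Im}P$, of degree at most $n-1$, such that $\beta=\mathsf T_{n-1}\beta$ for the weight $x^\gamma$. Then choose $\operatorname{Re}P$ such that $\alpha=\mathsf T_n\alpha$ for the weight $x^{3/2}$. This gives $\|F\|_\gamma=O(n^{-\nu})$.

Outside the strips, $|\Delta|\le|A[E]|$ contributes $o(n^{-\nu})$ by Eq. (C.3). Using Eq. (D.4) and letting $\eta\to0$, we obtain
$$n^{2\nu}\|\Delta\|^2\to m\,w_0\,a^2L^\nu\Big[B(r,\tfrac32)\,(b_\pm-\varphi\zeta)^2+B(r-1,\tfrac72)\,\theta^2\zeta^2\Big].\tag{D.5}$$
The second term is absent for $\sigma=1/2$, where $\|\beta\|_\gamma=O(n^{-\nu-1})$.

The sine of the angle between $|A[X+E]|$ and $|A[X]|$ is at most $\|\Delta\|$. The normalized fit thus has $h\le\|\Delta\|[1+o(1)]$. It eventually lies in every neighborhood of the set (10).

### D.3 Optimality

Take a sequence of normalized fits in the restricted class with $h=O(n^{-\nu})$. Pass to a subsequence with a fixed sign, and fix $L'<L$ close to $L$. By Eq. (B.6), $E$ is $O(n^{-\nu})$ in $L^2$ on every closed interior interval. We do not yet know that $E$ is small at threshold, or that $Q$ is bounded.

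Since $\|A[E]\|\le2$, we have $\|F\|_{3/2}=O(1)$. Equation (C.4) then gives $|E'|\lesssim n^{9/2}$.

Let $x_1$ be the largest $x\le\eta_0$ with $|E|\ge\eta_0$, or zero if there is none. For large $n$, $|E|<\eta_0/2$ somewhere in $[\eta_0/2,\eta_0]$. If $x_1>0$, then $\eta_0/2\le|E|\le\eta_0$ on an interval of length $\gtrsim n^{-9/2}$ between these two points. Equations (D.2) and (D.3) give
$$\min(x_1,\eta_0/2)^\gamma\,n^{-9/2}\lesssim n^{-2\nu}.$$
As $(2\nu-9/2)/\gamma\ge13/5$ in all channels, $n^2x_1\to0$.

By Eqs. (D.2), (D.3), and (B.6), the interval $[x_1,L']$ contributes $O(n^{-2\nu})$ to $\|F\|_\gamma^2$. By Eq. (C.4), the interval $[0,x_1]$ contributes
$$\lesssim(n^2x_1)^{\gamma+1}\big(\|F\|_\gamma+n^{-13}\big)^2,$$
which can be absorbed. Hence $\|F\|_\gamma=O(n^{-\nu})$. Since $\nu_j\le\nu$ for $j<r$, Eq. (C.4) also shows that $Q$ is bounded.

Equation (D.4) now applies and gives $\|\alpha\|_{3/2}=O(n^{-\nu})$. Apply Eq. (C.4) to $\alpha$ with weight $x^{3/2}$, and to $\beta$ with weight $x^\gamma$. All singular coefficients with $\nu_j<\nu$ tend to zero.

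Along a subsequence, $\operatorname{Re}V_{r-1}\to\zeta$, with $\zeta=0$ for $\sigma=1/2$ and the convention $V_{-1}=0$. By Eq. (D.1), $\operatorname{Im}V_j\to0$ for $j<r$. The coefficient of $x^{r+3/2}$ in $\alpha$ therefore tends to $\pm a(b_\pm-\varphi\zeta)$.

Insert Eq. (C.5) into Eq. (D.4), and let $\eta\to0$ and then $L'\to L$. This bounds $\liminf n^{2\nu}h^2$ from below by the right side of Eq. (D.5), for some sign and some admissible $\zeta$.

It remains to minimize over both. Equation (C.2) gives $B(r,3/2)=B_r$ as listed in Table 3, and
$$\frac{B(0,7/2)}{B(1,3/2)}=13^2,\qquad\frac{B(2,7/2)}{B(3,3/2)}=\Big(\frac{119}{27}\Big)^2.$$
The minimum of the bracket in Eq. (D.5) is thus $B_r\min(b_+^2,b_-^2)/\Xi$. This proves statement 3.

For $m=2$, Appendix B.5 shows that the unrestricted best fits eventually lie in the restricted class. This proves statement 2.
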